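\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\mov}{\operatorname{mov}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}

\title{Expander Decomposition with Nearly Optimal Error\\ on Every Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

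\begin{document}
\maketitle

\begin{abstract}
A $\phi$ expander decomposition partitions a graph into clusters of conductance at least $\phi$. Its \emph{error} is the number of edges between clusters. Saranurak and Wang showed how to obtain error $O(\phi m\log^3 m)$ in $\Ot(m/\phi)$ time, and later work has brought this bound close to the worst-case optimum $\Theta(\phi m\log m)$. A particular graph may need far fewer cut edges than any such bound allows.

We give a nearly linear time algorithm whose error is within a constant factor of what the input graph needs. It finds a $\phi$ expander decomposition whose error is at most $2+\eps$ times that of the \emph{best} $\psi$ expander decomposition of the same graph, where $\psi=O(\eps^{-1}\phi\log m\log\log m)$. The error is also always $O(\phi m\log m\log\log m)$. The classical guarantee of this type, due to Kannan, Vempala and Vetta, loses a polylogarithmic factor in the error as well as in the conductance.

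We also identify the best constant in polynomial time: up to an additive $\eps$, it is the best approximation ratio for Multiway Cut. The algorithm alternates between splitting clusters and moving vertices between them, and one potential function controls both operations.
\end{abstract}

\section{Introduction}

Kannan, Vempala and Vetta~\cite{KVV04} proposed to judge a clustering of a graph by two numbers: the least conductance of a cluster, and the number of edges between clusters. Clusterings that do well on both counts are now called \emph{expander decompositions}. They are a standard tool for fast graph algorithms, where a problem is solved inside each cluster and the remaining edges are handled separately. For both purposes one wants to cut as few edges as the graph permits, and to do so in nearly linear time.

We use the notation of Saranurak and Wang~\cite{SW19}. The input $G=(V,E)$ is undirected and unweighted, with $m$ edges and no isolated vertices. Parallel edges and self-loops are allowed, and a loop adds $1$ to the degree. Write $\vol_H(S)$ for the sum of the degrees in a graph $H$ of the vertices of $S$, and $\vol=\vol_G$. The graph $H$ is a \emph{$\phi$ expander} if every $S\subseteq V(H)$ is left by at least $\phi\min\{\vol_H(S),\vol_H(V(H)\setminus S)\}$ edges. For $X\subseteq V$, the graph $G[X]$ is the induced subgraph, and $G\{X\}$ is $G[X]$ with loops added to restore the degrees of $G$. For $S\subseteq X$, let $\delta_X(S)=|E(S,X\setminus S)|$.

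A partition $\cP$ of $V$ is a \emph{$\phi$ expander decomposition} if $G[P]$ is a $\phi$ expander for each $P\in\cP$. It is \emph{strong} if even $G\{P\}$ is. The \emph{error} $\err(\cP)$ counts the edges with ends in different clusters, and
\[
\OPT(\psi)=\min\{\err(\cQ):\ \cQ\text{ is a $\psi$ expander decomposition of }G\}.
\]
The notation $\Ot$ hides polylogarithmic factors in $m$. ``With high probability'' means with probability $1-m^{-C}$, for any desired constant $C$.

Cutting sparse cuts recursively shows that $\OPT(\phi)=O(\phi m\log m)$, and the hypercube shows that this is tight in general~\cite{AALG18}. For a given graph, however, the bound may be very loose. Two equal cliques joined by one edge have $\OPT(\phi)\le1$ for every $\phi\le1/2$.

We would therefore like to compare the error with $\OPT$ itself. Some slack in the conductance is needed, because deciding whether $\OPT(\phi)=0$ amounts to computing conductance. Say that an algorithm has \emph{gap} $g$ and \emph{factor} $f$ if, given $G$ and $\phi$, it returns a $\phi$ expander decomposition with error at most $f\cdot\OPT(g\phi)$.

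\subsection{Previous Work}

Fast algorithms have been measured against $\phi m$. The main theorem of~\cite{SW19} finds a strong decomposition with error $O(\phi m\log^3m)$ in time $O(m\log^4m/\phi)$. Li, Nanongkai, Panigrahi and Saranurak~\cite{LNPS23} removed the factor $1/\phi$ from the time. Agassy, Dorfman and Kaplan~\cite{ADK23,ADK25} reduced the error to $O(\phi m\log^2m)$ in nearly linear time, and Vaughn~\cite{Vau26} gave a faster algorithm for that bound. Henzinger, M\"unk and R\"acke~\cite{HMR26} obtained $O(\phi m\log^{3/2}m)$ in time $O(m^{1+\kappa})$, for any constant $\kappa>0$. In polynomial time, Bansal, Jambulapati and Saranurak~\cite{BJS26} reached $\phi m\log^{1+o(1)}m$, and Anand~\cite{Ana26} reached $O(\phi m\log m\log\log m)$. The last two results even produce flow expanders. None of these bounds becomes smaller when the graph has a good decomposition.

A comparison with the optimum goes back to~\cite{KVV04}. There, recursive cutting with an $O(\log m)$-approximate sparsest cut is shown to have gap and factor $O(\log^2m)$, in polynomial time. A separate line of work finds $k$ clusters with large inner and small outer conductance under a gap assumption on the $k$-way expansion; see~\cite{OT14,SZZ26}. We know of no published algorithm with polylogarithmic gap and constant factor, even in polynomial time.

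\subsection{Our Contribution}

\paragraph{Constant factor in nearly linear time.}
We keep the strong expansion guarantee of~\cite{SW19} and make the error competitive with the optimum.

\begin{thm}[Expander Decomposition]\label{thm:main}
There is a randomized algorithm that, given $G$ and $\phi,\eps\in(0,1)$, runs in $\Ot(m/\eps^{O(1)})$ time and with high probability returns a strong $\phi$ expander decomposition $\cP$ with
\[
\err(\cP)\le(2+\eps)\,\OPT(\psi),\qquad\text{where }\psi=O(\eps^{-1}\phi\log m\log\log m).
\]
The same decomposition satisfies $\err(\cP)=O(\phi m\log m\log\log m)$.
\end{thm}

The first bound is the main point. For constant $\eps$ it improves the factor of~\cite{KVV04} from polylogarithmic to constant, with a smaller gap and in nearly linear time. The optimum ranges over all $\psi$ expander decompositions, strong or not, with any number of clusters. The second bound shows that the worst case does not suffer: it equals the polynomial-time bound of~\cite{Ana26}.

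\paragraph{The best constant.}
The constant $2$ is the approximation ratio of the Multiway Cut algorithm that we call. The dependence on that problem is unavoidable.

\begin{thm}[Equivalence with Multiway Cut]\label{thm:equiv}
Fix constants $\eps,\zeta\in(0,1)$.
\begin{enumerate}
\item If Multiway Cut has a polynomial-time $\rho$-approximation, where $\rho\le2$, then Theorem~\ref{thm:main} holds in polynomial time with $\rho+\eps$ in place of $2+\eps$.
\item A polynomial-time algorithm with gap $m^{1-\zeta}$ and factor $f$ gives a polynomial-time $f$-approximation for Multiway Cut with polynomially bounded integer capacities.
\end{enumerate}
\end{thm}

One can take $\rho=1.2787$~\cite{BHPZ26}. Since Multiway Cut is APX-hard with unit capacities~\cite{DJPSY94}, the factor cannot be arbitrarily close to $1$ unless $\mathrm{P}=\mathrm{NP}$. We do not determine the best gap; see Section~\ref{sec:open}.

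\section{Overview}

The algorithm alternates two steps. The \emph{refinement} step splits clusters until they are expanders, which may increase the error. The \emph{reassignment} step moves vertices between clusters to reduce the error, which may destroy expansion. Each step can undo the other, so we need a common measure of progress.

Let $M=\vol(V)\le2m$ and $L=\lceil\ln M\rceil+2$. For a partition $\cP$ of $V$, put
\[
\Psi(\cP)=\sum_{P\in\cP}\vol(P)\ln\vol(P),\qquad J(\cP)=\err(\cP)+\beta\phi\,\Psi(\cP).
\]
Here $\beta=O(\log\log m)$ is a parameter, at least $1$, that is fixed in Appendix~\ref{app:refine}. We also put $\gamma=\beta L$. The quantity $\Psi$ is the potential behind the usual charging argument for recursive cutting, and it is used in this form in~\cite{BJS26}. The refinement step pays for every edge it cuts by lowering $\Psi$.

\begin{thm}[Refinement]\label{thm:refine}
Let $1/m\le\phi\le1/\beta$. Given any partition $\cS$ of $V$, the refinement step takes $\Ot(m)$ time and with high probability returns a strong $\phi$ expander decomposition $\cP$ with $J(\cP)\le J(\cS)$.
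\end{thm}

The reassignment step does the reverse. Moving one unit of volume raises $\beta\phi\Psi$ by at most $\gamma\phi$. We therefore minimize the error plus a charge of $\gamma\phi$ per unit of volume moved, which is a multiway cut problem. An optimal decomposition $\cQ$ supplies a good solution. Its clusters expand well, so each of them lies mostly inside one current cluster, and moving the remainder there costs only a small fraction of the current error.

This shows that $J$ falls whenever the error is too large. It does not yet bound the number of rounds, since $J$ can exceed the error by a polynomial factor. For that we show that $\Psi$ is already close to $\Psi(\cQ)$, on both sides.

\begin{thm}[Reassignment]\label{thm:reassign}
Let $1\le\rho\le3$ and $0<\eps\le1$, and suppose that $\psi=100\gamma\phi/\eps\le1$. Let $\cQ$ be a $\psi$ expander decomposition with error $\OPT(\psi)$, and put $J^*=\beta\phi\Psi(\cQ)$. If $\cP$ is a $\phi$ expander decomposition with $\err(\cP)>(\rho+\eps)\OPT(\psi)$, then:
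\begin{enumerate}
\item $1/2\le J(\cP)-J^*\le5\gamma\err(\cP)$.
\item The reassignment step, which computes one $\rho$-approximate multiway cut in a network with $O(m)$ edges, returns a partition $\cS$ with $J(\cS)\le J(\cP)-\eps\err(\cP)/8$.
\end{enumerate}
\end{thm}

The partition $\cQ$ appears only in the analysis. Algorithm~\ref{alg:main} combines the two steps.

\begin{algorithm}[ht]
\caption{Expander Decomposition}\label{alg:main}
Decomp$(G,\phi,\eps)$, using a $\rho$-approximation for Multiway Cut:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item If $\phi\le1/m$, return the connected components. If $\gamma\phi\ge1$, return the singletons.
\item Set $\cP_0=\mathrm{Refine}(\{V\})$ and $\psi=100\gamma\phi/\eps$. If $\psi>1$, return $\cP_0$.
\item For $i=1,\dots,R$, where $R=\lceil(40\gamma/\eps)\ln(20\gamma m)\rceil$, set $\cP_i=\mathrm{Refine}(\mathrm{Reassign}(\cP_{i-1}))$.
\item Return the partition of least error among $\cP_0,\dots,\cP_R$.
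\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:equiv}(1)]
We show that the output has error at most $2\gamma\phi m$ and at most $(\rho+\eps)\OPT(\psi)$, where $\psi=100\gamma\phi/\eps$.

If $\phi\le1/m$, the components form a strong $\phi$ expander decomposition with error $0$, because the smaller side of a cut has volume at most $m$. If $\psi>1$, no cluster of a $\psi$ expander decomposition contains a non-loop edge, since the endpoint of smaller degree would give a violated cut. In that case every partition has error at most $\OPT(\psi)$. This covers $\gamma\phi\ge1$, where also the error is at most $m\le\gamma\phi m$.

In the remaining cases Theorem~\ref{thm:refine} applies. With high probability all calls succeed, so each $\cP_i$ is a strong $\phi$ expander decomposition. As $\Psi\ge0$,
\[
\err(\cP_0)\le J(\cP_0)\le J(\{V\})=\beta\phi M\ln M\le2\gamma\phi m .
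\]

Now let $\psi\le1$, and suppose that all of $\cP_0,\dots,\cP_R$ have error greater than $(\rho+\eps)\OPT(\psi)$. Put $\Gamma_i=J(\cP_i)-J^*$. By Theorems~\ref{thm:refine} and~\ref{thm:reassign},
\[
\Gamma_{i+1}\le\Gamma_i-\frac{\eps}{8}\err(\cP_i)\le\Bigl(1-\frac{\eps}{40\gamma}\Bigr)\Gamma_i .
\]
Since $\Gamma_0\le5\gamma m$, we get $\Gamma_R\le1/4$. This contradicts $\Gamma_R\ge1/2$.

There are $R=\Ot(1/\eps)$ rounds. This proves Theorem~\ref{thm:equiv}(1). For Theorem~\ref{thm:main}, run the algorithm with $\eps/2$ in place of $\eps$, and use Fact~\ref{fact:mwc} below with $\rho=2+\eps/2$.
\end{proof}

Section~\ref{sec:reassign} proves Theorem~\ref{thm:reassign}. Section~\ref{sec:discussion} proves Theorem~\ref{thm:equiv}(2) and discusses consequences. Appendix~\ref{app:refine} proves Theorem~\ref{thm:refine}.

\section{The Reassignment Step}\label{sec:reassign}

The step is a many-cluster version of flow-based cut improvement~\cite{AL08}. The subproblem it solves is an instance of uniform metric labeling~\cite{KT02}. The new point is the choice of the charge for moving a vertex, which ties the subproblem both to $J$ and to the optimal decomposition.

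\subsection{Preliminaries}

A \emph{network} is an undirected graph with edge capacities. Given a set of terminals, a \emph{multiway cut} assigns each vertex to a terminal, and each terminal to itself. Its value is the total capacity of the edges whose ends are assigned differently. An \emph{isolating cut} for a terminal separates it from all other terminals.

\begin{fact}[\cite{DJPSY94,LNPS23}]\label{fact:mwc}
In a network with $m'$ edges and polynomially bounded capacity ratio, a multiway cut of value at most $2+\eps$ times the minimum can be found with high probability in $\Ot(m'/\eps^{O(1)})$ time.
\end{fact}

Indeed, \cite{LNPS23} finds $(1+\eps/2)$-approximate minimum isolating cuts for all terminals in this time. Their union separates the terminals, and the values of the minimum isolating cuts sum to at most twice the minimum multiway cut~\cite{DJPSY94}.

\subsection{Comparing Two Partitions}

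Let $\cP$ be a partition of $V$. An \emph{assignment} is a map $\ell:V\to\cP$. Its nonempty fibers form a partition $\cS_\ell$, and the volume it moves is
\[
\mov(\ell)=\vol(\{v:\ v\notin\ell(v)\}).
\]

\begin{lem}\label{lem:move}
Every assignment satisfies $\Psi(\cS_\ell)\le\Psi(\cP)+L\mov(\ell)$.
\end{lem}

\begin{proof}
On the integers $0,1,\dots,M$, the function $x\ln x$ is nondecreasing, and each unit step raises it by at most $1+\ln M\le L$. The volume of a cluster grows by at most the volume moved into it. Sum over the clusters.
\end{proof}

\begin{lem}\label{lem:compare}
Let $\cP$ be any partition and let $\cQ$ be an $\alpha$ expander decomposition, where $\alpha>0$. Put
\[
D=2\err(\cP)/\alpha+2\err(\cQ).
\]
There is an assignment $\ell:V\to\cP$ that is constant on each cluster of $\cQ$ and has $\mov(\ell)\le D$. Moreover, $\Psi(\cQ)\le\Psi(\cP)+LD$.
\end{lem}

\begin{proof}
Assign all of $Q\in\cQ$ to a cluster $P_Q\in\cP$ that maximizes $\vol_{G[Q]}(Q\cap P_Q)$. For every other $P\in\cP$, the set $Q\cap P$ has at most half the volume of $G[Q]$. Hence
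\[
\alpha\vol_{G[Q]}(Q\cap P)\le\delta_Q(Q\cap P).
\]
Sum over all $Q$ and all $P\ne P_Q$. The right side counts only edges cut by $\cP$, each at most twice. So
\[
\sum_Q\vol_{G[Q]}(Q\setminus P_Q)\le2\err(\cP)/\alpha .
\]
Measuring these volumes in $G$ instead adds at most $2\err(\cQ)$. Thus $\mov(\ell)\le D$.

The partition $\cS_\ell$ is obtained by merging clusters of $\cQ$, and merging does not decrease $\Psi$. Lemma~\ref{lem:move} gives $\Psi(\cQ)\le\Psi(\cS_\ell)\le\Psi(\cP)+LD$.
\end{proof}

\subsection{Reassignment by a Multiway Cut}

Given $\cP$, start from $G$ with unit capacities. Add a terminal $z_P$ for each $P\in\cP$, and join it to each $v\in P$ by an edge of capacity $\gamma\phi\deg(v)$. The multiway cuts of this network are exactly the assignments $\ell$, and the value of $\ell$ is
\begin{equation}\label{eq:value}
\err(\cS_\ell)+\gamma\phi\mov(\ell).
\end{equation}
The procedure $\mathrm{Reassign}(\cP)$ finds a $\rho$-approximate multiway cut $\ell$ and returns $\cS_\ell$. Algorithm~\ref{alg:main} calls it only when $\phi>1/m$, so the capacity ratio is polynomially bounded.

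\begin{proof}[Proof of Theorem~\ref{thm:reassign}]
Write $c=\err(\cP)$ and $c^*=\OPT(\psi)$. The hypothesis gives $c>c^*$, so $c\ge1$. Apply Lemma~\ref{lem:compare} to $\cP$ and $\cQ$ with $\alpha=\psi$. Since $\gamma\phi=\eps\psi/100$ and $\psi\le1$, the quantity $D=2c/\psi+2c^*$ satisfies
\begin{equation}\label{eq:small}
\gamma\phi D\le\frac{\eps}{100}(2c+2c^*)\le\frac{\eps c}{25}.
\end{equation}

For part 1, the last claim of the lemma gives
\[
J(\cP)-J^*=c+\beta\phi\bigl(\Psi(\cP)-\Psi(\cQ)\bigr)\ge c-\gamma\phi D\ge\frac c2\ge\frac12 .
\]
For the upper bound, exchange the two partitions in the lemma. This is allowed, with $\alpha=\phi$, because $\cP$ is a $\phi$ expander decomposition. We get $\Psi(\cP)\le\Psi(\cQ)+L(2c^*/\phi+2c)$. As $\gamma\phi\le1\le\gamma$,
\[
J(\cP)-J^*\le c+2\gamma c^*+2\gamma\phi c\le5\gamma c .
\]

For part 2, the assignment in Lemma~\ref{lem:compare} cuts only edges that $\cQ$ cuts. Its value~\eqref{eq:value} is therefore at most $c^*+\gamma\phi D$. Let $\ell$ be the assignment that the algorithm finds. By Lemma~\ref{lem:move},
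\begin{align*}
J(\cS_\ell)&\le\err(\cS_\ell)+\gamma\phi\mov(\ell)+\beta\phi\Psi(\cP)\\
&\le\rho(c^*+\gamma\phi D)+J(\cP)-c .
\end{align*}
The hypothesis gives $c-\rho c^*>\eps c/(\rho+\eps)\ge\eps c/4$. By~\eqref{eq:small}, $\rho\gamma\phi D\le3\eps c/25\le\eps c/8$. Hence $J(\cS_\ell)\le J(\cP)-\eps c/8$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{The Best Possible Factor}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}(2)]
Take a Multiway Cut instance and replace capacities by parallel edges. We may assume that the resulting graph has $m_0\ge1$ edges and no loops or isolated vertices. Let $\mu$ be its minimum multiway cut value. Form $G$ by adding $B=\lceil(12m_0^3)^{1/\zeta}\rceil$ loops at each terminal, and set $\phi=2m_0/B$. There are at most $2m_0$ terminals, so $G$ has $m\le3m_0B$ edges.

Suppose that a cluster contains two terminals. The cut consisting of one of them has at most $m_0<\phi B$ edges, and both of its sides have volume at least $B$. So every $\phi$ expander decomposition separates the terminals. It yields a multiway cut of value at most its error.

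Conversely, delete the edges of a minimum multiway cut and consider the components. Each has at most one terminal. A nontrivial cut in a component has at least one edge, and one of its sides has no terminal and thus has volume at most $2m_0$. Hence $\OPT(1/(2m_0))\le\mu$. Finally,
\[
m^{1-\zeta}\phi\le6m_0^2B^{-\zeta}\le\frac1{2m_0}.
\]
Since $\OPT$ is nondecreasing, the algorithm returns error at most $f\mu$.
\end{proof}

Standard rounding makes capacities polynomially bounded at the cost of a factor $1+\eps$. The two parts of Theorem~\ref{thm:equiv} therefore match up to an arbitrarily small constant.

\subsection{Applications}

\paragraph{Preserving well-connected clusters.}
The output keeps the clusters of every good decomposition almost intact.

\begin{cor}
Let $\cP$ and $\psi$ be as in Theorem~\ref{thm:main}, with $\psi\le1$. For every $\psi$ expander decomposition $\cQ$, one can remove vertices of total volume at most $8\err(\cQ)/\psi$ so that what remains of each cluster of $\cQ$ lies in a single cluster of $\cP$.
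\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:compare} with $\alpha=\psi$, and use $\err(\cP)\le3\err(\cQ)$.
\end{proof}

\paragraph{Upgrading other algorithms.}
Section~\ref{sec:reassign} holds for any $\beta\ge1$ and does not depend on how clusters are split. Any routine that produces $\phi$ expander decompositions without increasing $J$ thus gives factor $\rho+\eps$ and gap $O(\beta\log m/\eps)$. For example, recursive cutting with an $\alpha$-approximate sparsest cut has this property with $\beta=O(\alpha)$.

\subsection{Open Problems}\label{sec:open}

The natural target is a constant factor with gap $O(\sqrt{\log m})$, and we fall short of it. One cannot go below that gap without improving on Arora, Rao and Vazirani~\cite{ARV09}, because any finite factor with gap $g$ gives a $g$-approximation for conductance. Our gap is the cost $\gamma\phi$ of decomposing a unit of moved volume again, so a gap of $o(\log m)$ seems to need a different idea.

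We also do not reach the optimal worst-case error $O(\phi m\log m)$. A refinement step with $\beta=O(1)$ would give that bound, together with gap $O(\log m)$. Finally, we do not know how to make Theorem~\ref{thm:main} deterministic in nearly linear time.

\appendix

\section{The Refinement Step}\label{app:refine}

This appendix proves Theorem~\ref{thm:refine}. As in~\cite{SW19}, we either split a cluster or find a large part of it that nearly expands, and in the second case we trim. A split may cut more edges when its pieces are smaller. This way of charging is due to Seymour~\cite{Sey95}, and was brought to expander decomposition in~\cite{BJS26,Ana26}.

To find such splits quickly, we replace the cut-matching game~\cite{KRV09} by a voter model~\cite{HL75} whose interactions are routed by flows. Progress is measured by entropy, as in~\cite{KKOV07}.

\subsection{Preliminaries}

We use three known results about networks with $m'$ edges and polynomially bounded capacity ratio.

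\begin{fact}[\cite{Lov76,Che77}]\label{fact:multiflow}
The maximum value of a fractional packing of paths between distinct terminals, subject to the capacities, is half the sum of the minimum isolating cut values. In particular, it is at least half the minimum multiway cut value.
\end{fact}

\begin{fact}[\cite{Pen16,KP15,ST83}]\label{fact:flow}
Suppose that the capacities are integers and the maximum $s$--$t$ flow value is $F$. In $\Ot(m'+F)$ time one can list the first and last edges of a collection of simple $s$--$t$ paths that uses each edge at most as often as its capacity. With probability at least $1/2$, the collection has at least $F/2$ paths.
\end{fact}

For this, compute an approximate maximum flow, and replace it by zero if it is infeasible. Round it to an integral flow of no smaller value, and decompose that flow with dynamic trees.

\begin{fact}[\cite{LNPS23}]\label{fact:fair}
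In $\Ot(m')$ time one can find, with high probability, a \emph{$2$-fair} $s$--$t$ cut. This is a cut for which some feasible $s$--$t$ flow uses at least half the capacity of every cut edge, in the direction from the side of $s$ to the side of $t$.
\end{fact}

Let $\eta=1/200$ and $\theta=\eta/8$. Let $\tau=\lceil C_0\ln L\rceil$, where the constant $C_0$ is chosen in Lemma~\ref{lem:expire}. Set
\[
\beta=36\tau,\qquad T=\tau L,\qquad U=\Bigl\lfloor\frac1{18\tau\phi}\Bigr\rfloor .
\]
Since $\phi\le1/\beta$, we have $U\ge2$ and
\begin{equation}\label{eq:params}
\frac1U\le\beta\phi,\qquad\frac1{2\tau U}\ge9\phi .
\end{equation}

Fix a cluster $X$ of volume $N=\vol(X)>1/\phi$. All capacity ratios below are then polynomial in $N$. For a partition $\cS$ of $X$, let $\err(\cS)$ count the edges between its parts, and let
\[
H(\cS)=\sum_{S\in\cS}\vol(S)\ln\frac{N}{\vol(S)} .
\]
Replacing $X$ by $\cS$ lowers $\Psi$ by exactly $H(\cS)$. So it does not increase $J$ if $\err(\cS)\le\beta\phi H(\cS)$.

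\subsection{The Voter Process}

Give each $v\in X$ a set of $\deg(v)$ \emph{slots}, so that there are $N$ slots in all. Every slot holds a \emph{color}, which is the name of a slot. Initially each slot holds its own name. A \emph{trial} performs up to $T$ rounds of Algorithm~\ref{alg:voter}. It \emph{expires} if none of these rounds stops it.

\begin{algorithm}[ht]
\caption{One Round of a Trial}\label{alg:voter}
\begin{enumerate}\setlength{\itemsep}{2pt}
\item For each color $a$ that is present, let $n_a$ be the number of slots holding it. If some $n_a\ge(1-\eta)N$, stop and call $a$ the \emph{winner}.
\item Put $h_a=\lceil\ln(N/n_a)\rceil$ and $W=\sum_ah_an_a$. Give each edge of $G[X]$ capacity $U$, and add a terminal $z_a$ for each color. For each slot of color $a$, join its vertex to $z_a$ by a \emph{slot edge} of capacity $h_a$. Find a multiway cut by Fact~\ref{fact:mwc} with $\eps=1$. If its value is at most $\theta W$, stop and return the partition of $X$ that it defines.
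\item Merge each terminal into $s$ or into $t$, by independent fair coins, and apply Fact~\ref{fact:flow}. Each path begins and ends with a slot edge. Let $K$ be the multigraph on the slots that joins these two slots, for each path.
\item Number the edges of $K$ one at a time, giving each the least positive integer not yet used at either end. Let $K_j$ be the matching of edges numbered $j$. Choose $j\in\{1,\dots,2L\}$ uniformly at random.
\item Give each color a new independent random sign. For each edge of $K_j$ whose ends have colors of opposite signs, the negative end adopts the color of the positive end.
\end{enumerate}
\end{algorithm}

In step 2 we have $1\le h_a\le L$, so $N\le W\le NL$. A trial thus takes $\Ot(N)$ time. The multigraph $K$ always has the following properties.
\begin{enumerate}
\item[(K1)] Each edge joins slots of different colors.
\item[(K2)] A slot of color $a$ has degree at most $h_a$. Hence an edge between colors $a$ and $b$ gets a number at most $2\max\{h_a,h_b\}\le2L$.
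\item[(K3)] For each $S\subseteq X$, at most $U\delta_X(S)$ edges have exactly one end at a vertex of $S$.
\end{enumerate}
By (K1), each end of an edge of $K_j$ adopts the color of the other end with probability $1/4$.

\subsection{Analysis of a Trial}

We first show that a returned partition pays for itself.

\begin{lem}\label{lem:cheap}
A partition $\cS$ returned in step 2 satisfies $\err(\cS)\le\beta\phi H(\cS)$, and each of its parts has volume at most $(1-\theta/L)N$.
\end{lem}

\begin{proof}
Let $s_a$ be the volume of the part assigned to $z_a$, and let $q_a$ be the number of slots of color $a$ in that part. The bound on the value of the multiway cut reads
\begin{equation}\label{eq:cutvalue}
U\err(\cS)+\sum_ah_a(n_a-q_a)\le\theta W .
\end{equation}
We claim that $H(\cS)\ge\theta W$.

Suppose first that $W\ge4N$. When $q_a>0$, the inequalities $n_a\ge q_a$ and $\ln x\ge1-1/x$ give
\[
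\ln\frac N{s_a}\ge h_a-1+\ln\frac{q_a}{s_a}\ge h_a-\frac{s_a}{q_a}.
\]
Since $s_a\ge q_a$, it follows that
\[
H(\cS)\ge\sum_{a:\,q_a>0}q_a\ln\frac N{s_a}\ge\sum_ah_aq_a-N\ge(1-\theta)W-N\ge\theta W .
\]

Suppose next that $W<4N$. By~\eqref{eq:cutvalue}, fewer than $4\theta N=\eta N/2$ slots lie outside the part of their color. The trial did not stop in step 1, so $s_a\le n_a+\eta N/2\le(1-\eta/2)N$ for every $a$. Hence $H(\cS)\ge\eta N/2\ge\theta W$. This proves the claim.

Now~\eqref{eq:cutvalue} and~\eqref{eq:params} give $\err(\cS)\le H(\cS)/U\le\beta\phi H(\cS)$. If $s$ is the largest volume of a part, then
\[
\theta N\le H(\cS)\le s\ln(N/s)+(N-s)\ln N\le(N-s)L,
\]
which is the second assertion.
\end{proof}

Small color classes exchange slots at a higher rate than large ones. As a result the entropy of the coloring falls geometrically, and $O(L\log L)$ rounds suffice.

\begin{lem}\label{lem:expire}
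If $C_0$ is large enough, a trial expires with probability at most $\eta$.
\end{lem}

\begin{proof}
Let $f(x)=x\ln(N/x)$ with $f(0)=0$. The \emph{entropy} of a coloring is $\sum_af(n_a)$. In step 2 it lies between $\eta N$ and $W$.

Fix $K$ and $j$, and let $k_{a,j}\le n_a$ be the number of edges of $K_j$ that have an end of color $a$. Let $\Delta_a$ be the change of $n_a$ in step 5. Up to the sign of $a$, it is the number of those edges whose other end has the opposite sign. So $\E|\Delta_a|=k_{a,j}/2$, and $\E\Delta_a^2\ge k_{a,j}^2/4$. Reversing all signs shows that $\E\Delta_a=0$. Since $|\Delta_a|\le n_a$ and $f''\le-1/(2n_a)$ on $(0,2n_a]$,
\[
\E f(n_a+\Delta_a)\le f(n_a)-\frac{\E\Delta_a^2}{4n_a}\le f(n_a)-\frac{k_{a,j}^2}{16n_a}.
\]
By (K2), we have $\sum_a\sum_{j\le2h_a}k_{a,j}\ge|K|$, where $|K|$ is the number of edges. Also $\sum_a\sum_{j\le2h_a}n_a=2W$. Average over $j$ and apply Cauchy--Schwarz. Given $K$, the expected drop in entropy is at least
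\begin{equation}\label{eq:drop}
\frac1{2L}\sum_a\sum_{j\le2h_a}\frac{k_{a,j}^2}{16n_a}\ge\frac{|K|^2}{64LW}.
\end{equation}

Let $Z_r$ be the entropy at the start of round $r$ if the trial reaches step 2 of that round, and let $Z_r=0$ otherwise. Condition on any history that reaches step 2 of round $r$. Let $\mu$ be the minimum multiway cut value there.

If $\mu\le\theta W/3$, the trial stops in step 2 with probability at least $1/2$. If it continues, the expected entropy does not rise, by~\eqref{eq:drop}. So $\E Z_{r+1}\le Z_r/2$.

If $\mu>\theta W/3$, Fact~\ref{fact:multiflow} gives a path packing of value at least $\theta W/6$. Suppose that the trial continues to step 3. Each path of the packing joins $s$ to $t$ with probability $1/2$, so the expected maximum flow is at least $\theta W/12$. Fact~\ref{fact:flow} then gives $\E|K|\ge\theta W/48$. By~\eqref{eq:drop} and Jensen's inequality, the expected drop is at least $c_0W/L\ge c_0Z_r/L$, where $c_0=\theta^2/(64\cdot48^2)$.

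In both cases $\E Z_{r+1}\le(1-c_0/L)Z_r$. We have $Z_1\le NL$, and a trial that expires has $Z_T\ge\eta N$. By Markov's inequality, it expires with probability at most $(L/\eta)(1-c_0/L)^{T-1}$. This is at most $\eta$ when $C_0$ is large enough.
\end{proof}

Next we show that a color cannot take over both sides of a sparse cut. For $v\in X$, let $p(v)$ be the expected fraction of the slots of $v$ that hold the winner at the end of a trial. The fraction is taken to be $0$ when there is no winner.

\begin{lem}\label{lem:near}
Let $A\subseteq X$ be a set on which $p(v)\ge3/4$. Then
\begin{equation}\label{eq:near}
\delta_X(S)\ge9\phi\vol(S\cap A)\qquad\text{for all }S\subseteq X\text{ with }\vol(S)\le N/2 .
\end{equation}
\end{lem}

\begin{proof}
Fix $S$. Say that a slot, or the color named after it, \emph{belongs to $S$} if its vertex does. Call a slot \emph{displaced} if exactly one of the slot and its current color belongs to $S$. Initially no slot is displaced.

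Consider an edge of $K_j$ in step 5. If its ends are on the same side of $S$, the two possible adoptions change the number of displaced slots by opposite amounts, and they are equally likely. If its ends are on different sides, the edge adds at most $1/2$ to that number in expectation. By (K3), the expected number of edges of the second kind in one round is at most $U\delta_X(S)/(2L)$. So the expected number of displaced slots at the end of the trial is at most
\[
T\cdot\frac{U\delta_X(S)}{4L}=\frac{\tau U\delta_X(S)}4 .
\]

The number of slots whose color belongs to $S$ is a martingale, again because the two adoptions on an edge are equally likely. It starts at $\vol(S)\le N/2$. Hence the probability that there is a winner and it belongs to $S$ is at most $1/(2(1-\eta))\le0.51$.

A slot in $S$ that holds the winner is displaced unless the winner belongs to $S$. Each $v\in S\cap A$ therefore has at least $(0.75-0.51)\deg(v)$ displaced slots in expectation. This gives $0.24\vol(S\cap A)\le\tau U\delta_X(S)/4$, and~\eqref{eq:params} finishes the proof.
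\end{proof}

\begin{lem}\label{lem:dichotomy}
In $\Ot(N)$ time one can find, with high probability, either a partition of $X$ as in Lemma~\ref{lem:cheap}, or a set $A\subseteq X$ that has $\vol(A)\ge0.9N$ and satisfies~\eqref{eq:near}.
\end{lem}

\begin{proof}
Run $\Theta(\log m)$ independent trials. If one of them returns a partition, output it. Otherwise, let $\hat p(v)$ be the empirical estimate of $p(v)$ from these trials, and output $A=\{v:\hat p(v)\ge0.8\}$.

If a trial returns a partition with probability more than $\eta$, then with high probability we output one. Suppose instead that this probability is at most $\eta$. By Lemma~\ref{lem:expire}, a trial has a winner with probability at least $1-2\eta$. So $\sum_vp(v)\deg(v)\ge(1-3\eta)N$. The vertices with $p(v)<0.85$ then have volume at most $3\eta N/0.15=0.1N$.

By Hoeffding's inequality, with high probability $|\hat p(v)-p(v)|\le0.05$ for all $v$. In that event $\vol(A)\ge0.9N$, and $p(v)\ge3/4$ on $A$. Apply Lemma~\ref{lem:near}.
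\end{proof}

\subsection{Trimming}

The following is a variant of the trimming step of~\cite{SW19}. It uses a fair cut in the manner of~\cite{LNPS23,HMR26}.

\begin{lem}\label{lem:trim}
Suppose that $A\subseteq X$ has $\vol(A)\ge0.9N$ and satisfies~\eqref{eq:near}. One $2$-fair cut in a network with $O(N)$ edges splits $X$ into sets $Y$ and $Z$ such that $G\{Y\}$ is a $\phi$ expander, $\vol(Z)\le0.3N$, and $|E(Y,Z)|\le6\phi\vol(Z)$.
\end{lem}

\begin{proof}
Give the edges of $G[X]$ unit capacity. Join $s$ to each $v\in X\setminus A$, and join $t$ to each $v\in A$, by an edge of capacity $3\phi\deg(v)$. Let $(Z\cup\{s\},Y\cup\{t\})$ be a $2$-fair cut, and fix a flow that witnesses this.

At most $3\phi\vol(Z\setminus A)$ flow enters $Z$ from $s$. Every other edge leaving $Z$ is a cut edge, so it carries at least half its capacity out of $Z$. Conservation gives
\[
|E(Y,Z)|+3\phi\vol(Z\cap A)\le6\phi\vol(Z\setminus A).
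\]
Thus $|E(Y,Z)|\le6\phi\vol(Z)$ and $\vol(Z)\le3\vol(Z\setminus A)\le0.3N$.

Now take $S\subseteq Y$ with $\vol(S)\le\vol(Y)/2$. The edges that reach $S$ from $Z$ or from $s$ carry at least half their capacity into $S$. That flow can leave only to $Y\setminus S$ or to $t$. Hence
\[
|E(S,Z)|+3\phi\vol(S\setminus A)\le2\delta_Y(S)+6\phi\vol(S\cap A).
\]
By~\eqref{eq:near}, we also have $9\phi\vol(S\cap A)\le\delta_Y(S)+|E(S,Z)|$. Adding the two inequalities gives $3\phi\vol(S)\le3\delta_Y(S)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:refine}}

Start from the given partition, and process each cluster $X$ as follows.
\begin{itemize}
\item If $\vol(X)\le1/\phi$, output the connected components of $G[X]$. For each component $P$, the graph $G\{P\}$ is a $\phi$ expander. No edge is cut, and $\Psi$ does not increase.
\item Otherwise, apply Lemma~\ref{lem:dichotomy}. If it returns a partition, recurse on the parts. By Lemma~\ref{lem:cheap}, $J$ does not increase.
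\item If it returns a set $A$, apply Lemma~\ref{lem:trim}. Output $Y$, and recurse on $Z$ if it is nonempty. In that case $H(\{Y,Z\})\ge\vol(Z)\ln(10/3)\ge\vol(Z)$. Since $\beta\ge6$, again $J$ does not increase.
\end{itemize}
The result is a strong $\phi$ expander decomposition whose potential $J$ is at most that of the input.

Each recursive call has at most a $1-\theta/L$ fraction of its parent's volume, so the depth is $O(L^2)$. The clusters at one depth are disjoint. Their fair cuts can be computed in one call, on the union of their networks with $s$ and $t$ shared, padded to $\Theta(m)$ edges. A fair cut of the union restricts to a fair cut of each network, and the failure probability of this call is polynomially small in $m$. Each depth thus takes $\Ot(m)$ time. A union bound over all applications of Lemma~\ref{lem:dichotomy} and Fact~\ref{fact:fair} completes the proof. \qed

\end{document}
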